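# THE EXISTENCE OF OPTIMAL DESIGNS FOR MIXED MODELS WITH ORDERED UNITS

Claude

*Autonomous unpublished manuscript*

We study the comparison of $v$ treatments in $b$ blocks of $k$ linearly ordered units when the blocks have random effects and random linear trends. Majumdar and Stufken found a maximin universally optimal design for this model under the hypothesis that a suitable semibalanced array with $b$ columns exists. We replace this hypothesis by necessary and sufficient conditions. For each $k\ge3$ and each choice of the variance parameters with nonzero block variance, the conditions decide existence for all but finitely many pairs $(v,b)$ with $v\ge4$. For almost all parameter values we evaluate them in closed form, except when $b$ is within an absolute constant factor of a counting lower bound. The resulting designs can be smaller than any semibalanced array by a factor of order $k^2$.

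**1. Introduction.** The units in a block are often used one after another, or lie along a line. The response may then drift across the block, and the drift need not be the same in every block. The experimenter has to decide both which treatments a block receives and in what order.

For a linear trend common to all blocks, Chai and Majumdar [2] showed how balanced incomplete block (BIB) designs can be ordered to eliminate the trend. Jacroux, Majumdar and Shah [6, 7] studied fixed slopes that vary between blocks. Majumdar and Stufken [11] placed both situations in one mixed model and proposed to maximize a lower bound for the information matrix. They determined the best order for a single block. Their main result, Theorem 3.6 of [11], turns this order into a maximin universally optimal design whenever a semibalanced array with $b$ columns and enough rows is available.

That hypothesis is restrictive. It forces $b$ to be a multiple of both $v$ and $\binom v2$, whatever the block size, and it gives no information about other values of $b$. Our objective is to determine the values of $b$ for which an optimal design exists.

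We do this, for fixed block size and variance parameters, up to finitely many pairs $(v,b)$. Divisibility conditions alone do not give the answer, even for large $v$, so we also identify the additional obstruction and bound the range in which it can occur. We do not remove the finitely many exceptions, nor compute the constants in our thresholds. As explained in Section 4, deciding in every case whether the optimality bound is attained would settle the existence of all BIB designs.

The constructions follow the method of Wilson [13, 14, 16]. The closest combinatorial results concern decompositions of edge-colored complete graphs (Lamken and Wilson [10], Draganova, Mutoh and Wilson [3]) and graph designs with conditions at the points (Dukes and Malloch [4], Bowditch and Dukes [1]). In those problems every pair of points must receive a prescribed collection of edges. Here only a weighted total is prescribed, the weights can have either sign, and the collection may have to vary from pair to pair.

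Section 2 reduces optimality to linear equations. The existence results are stated in Section 3 and illustrated in Section 4. The longer proofs are collected in Section 5.

**2. Setup and basic results.** Throughout, $v\ge4$ and $k\ge3$. Give position $p$ of a block the integer *score* $x_p=p-(k+1)/2$ if $k$ is odd, and $x_p=2p-k-1$ if $k$ is even. The sum of the squared scores is $S_k$, where
$$S_u=u(u^2-1)/12\quad(u\text{ odd}),\qquad S_u=u(u^2-1)/3\quad(u\text{ even}).$$
Let $\phi=(x_1,\dots,x_k)'/\sqrt{S_k}$. In the model of [11], the expected response is a treatment effect plus a linear trend common to all blocks. Blocks are uncorrelated, and the covariance matrix within a block is bounded above by $\sigma_{0\varepsilon}^2\mathbf I+\sigma_{0\beta}^2\mathbf 1\mathbf 1'+\sigma_{0\theta}^2\phi\phi'$. Put
$$\lambda_0=\frac{\sigma_{0\beta}^2}{\sigma_{0\varepsilon}^2+k\sigma_{0\beta}^2},\quad \lambda_1=\frac{\sigma_{0\theta}^2}{\sigma_{0\varepsilon}^2+\sigma_{0\theta}^2},\quad \lambda_2=\frac{\lambda_1}{S_k},\quad \kappa_0=\frac{1-k\lambda_0}{k},\quad \kappa_1=\frac{1-\lambda_1}{S_k}.$$
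We assume $0<\lambda_0\le1/k$ and $0\le\lambda_1\le1$. This includes fixed effects and excludes only the case of no block effects.

For a design $d$, let $n_{ij}$ be the number of positions of block $j$ that receive treatment $i$, and let $h_{ij}$ be the sum of their scores. Write $N=(n_{ij})$, $H=(h_{ij})$, $r=N\mathbf 1$, $e=H\mathbf 1$ and $R=\operatorname{diag}(r)$. By Theorem 2.2 of [11], the minimal information matrix is $\sigma_{0\varepsilon}^{-2}C_d$, where
$$C_d=R-\lambda_0NN'-\lambda_2HH'-(\kappa_0rr'+\kappa_1ee')/b.\tag{2.1}$$
As in [11], we call $d$ *maximin universally optimal* if it satisfies the conditions of Kiefer [8]: $C_d$ is completely symmetric (c.s.) and has maximal trace among all designs with the same $v,b,k$. Our nonexistence statements refer to this definition.

An *order* $\pi$ is an assignment of treatments to the positions of one block. Its *profile* is the multiset of the $v$ pairs $(n_i,h_i)$. The order is *optimal* if it minimizes
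$$f(\pi)=\sum_i(\lambda_0n_i^2+\lambda_2h_i^2).$$
This agrees with the definition in [11]. Let $f^*$ be the minimum. If $d$ has blocks $\pi_1,\dots,\pi_b$, then
$$\operatorname{trace}(C_d)=bk-\sum_jf(\pi_j)-\frac{\kappa_0r'r+\kappa_1e'e}{b}\le b\Bigl(k-f^*-\frac{\kappa_0k^2}{v}\Bigr).\tag{2.2}$$

DEFINITION 2.1. A design is *tight* if $C_d$ is c.s. and equality holds in (2.2).

Tight designs are maximin universally optimal, and the designs of [11] are tight. To characterize them, attach to a treatment in a block, and to a pair of treatments in a block, the weights
$$g=(\kappa_0n,\ \kappa_1h,\ n-\lambda_0n^2-\lambda_2h^2),\qquad w=\lambda_0nn'+\lambda_2hh'.$$
In every optimal order, the sum of $g$ over the treatments and the sum of $w$ over ordered pairs of distinct treatments are
$$\bar g=(\kappa_0k,\,0,\,k-f^*),\qquad \bar w=\lambda_0k^2-f^*.$$
The order $(1,2,\dots,2,1)$ has $f<\lambda_0k^2$, so $\bar w>0$. Since $\sum n_i=k$ and $\sum h_i=0$, in every order
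$$\sum_{i'\ne i}w(i,i')=g_3(i)-kg_1(i).\tag{2.3}$$
We call $\gamma=b/(v(v-1))$ the *index* of the design.

LEMMA 2.2. *A design is tight if and only if all its blocks are optimal orders and*

(T1) *for each treatment, the sum of $g$ over the blocks is $b\bar g/v$;*

(T2) *for each pair of distinct treatments, the sum of $w$ over the blocks is $\gamma\bar w$.*

PROOF. Equality holds in (2.2) exactly when all blocks are optimal, $\kappa_0r$ is constant and $\kappa_1e=0$. The last term of (2.1) is then c.s. The rest of (2.1) has the sums of $g_3$ on the diagonal and the sums of $-w$ off the diagonal. $\square$

THEOREM 2.3. *Fix $k,\lambda_0,\lambda_1$. For all but finitely many pairs $(v,b)$, every maximin universally optimal design is tight.*

Conditions (T1) and (T2) are homogeneous linear equations in the multiplicities of the optimal orders, $b$ being the sum of these multiplicities. If negative integer multiplicities are allowed, we speak of a *signed design* of size $b$. The sizes of the signed solutions form a group $b_*\mathbb Z$. We can take $b_*>0$, because the $v!$ relabelings of an optimal order form a solution.

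**3. Optimal designs.** We first compute a divisibility condition for every $v$ and $k$, and then derive an exact criterion for large $v$.

3.1. *Divisibility conditions.* By Lemmas 3.2 and 3.5 of [11], there is always an optimal order $\pi^*$ of one of the following forms.

* If $k<2v$, then $\pi^*=\pi_q$ for some $q$. Here $q$ treatments occupy the pairs of positions $\{p,k+1-p\}$, $p\le q$, and $u=k-2q$ further treatments occupy the central positions. For $v\ge k$, one may take $q$ to be the number of $p\le k/2$ with $\lambda_2x_p^2>\lambda_0$.
* If $k\ge2v$, then $\pi^*$ may be *trend-free* (TF). All $h_i$ vanish, and the $n_i$ are as equal as possible, or as equal as possible subject to being even. Let $t$ be the number of treatments with the larger replication, with $t=0$ if the replications are equal.
* Otherwise $k\ge2v$ is even and $\pi^*$ is *nearly trend-free* (NTF). The $n_i$ are as equal as possible, $h_i=0$ for even $n_i$, and $h_i=\pm1$ for odd $n_i$. In this case let $u$ be the number of odd $n_i$, which is even and positive.

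With $D=k^2-2k+u$, define $\alpha$ and $\beta$ by Table 1, and put
$$b_0=\operatorname{lcm}\Bigl(\frac{v}{\gcd(v,\alpha)},\ \frac{v(v-1)}{\gcd(v(v-1),\beta)}\Bigr).$$
Thus $b_0\mid b$ means that $v\mid\alpha b$ and $v(v-1)\mid\beta b$.

TABLE 1. *Divisibility parameters*

| $\pi^*$ | $\alpha$ | $\beta$ |
|---|---|---|
| $\pi_q$, $u=0$ | $q$ | $q(q-1)$ |
| $\pi_q$, $u=1$ | $1$ | $2q^2$ |
| $\pi_q$, $u\ge2$ even | $\gcd\bigl(q,u,\binom{u+1}3\bigr)$ | $\gcd\bigl(S_u,(D-S_u)/2\bigr)$ |
| $\pi_q$, $u\ge3$ odd | $\gcd\bigl(q,u,\binom{u+1}3\bigr)$ | $\gcd(S_u,D)$ |
| TF | $t$ | $t(t-1)$ |
| NTF | $u/2$ | $u$ |

Call a design *$\pi^*$-balanced* if every block has the profile of $\pi^*$, $r$ is constant, $e=0$, and both $NN'$ and $HH'$ are c.s. Call $(\lambda_0,\lambda_1)$ *generic* if $0<\lambda_0<1/k$, $0<\lambda_1<1$ and $\lambda_0/\lambda_1$ is irrational.

LEMMA 3.1. *Let $\pi^*$ be an optimal order from Table 1. Every $\pi^*$-balanced design is tight. For generic parameters, every tight design is $\pi^*$-balanced.*

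LEMMA 3.2. *A $\pi^*$-balanced design with $b$ blocks exists only if $b_0\mid b$. There is an absolute constant $c_1$ such that, for all $v$ and $k$, one exists whenever $b_0\mid b$ and $b\ge v^{c_1}$.*

3.2. *An exact criterion for large $v$.* Let $v\ge k$. An optimal order partitions the positions according to their treatments. We call this partition a *template* and its classes *roles*. The set of templates is finite and does not depend on $v$. Roles of different templates are regarded as different, and each template has at least two roles because $\bar w>0$.

An *arc* is an ordered pair $(a,a')$ of distinct roles of one template. Roles have weights $g(a)$ and arcs have weights $w(a,a')$. For a vector $Y$ indexed by arcs, let $Y^T(a,a')=Y(a',a)$. For a vector $m$ indexed by roles, let $\hat m(a,a')=m(a)$. Call $m$ *level* if it is constant on the roles of each template.

DEFINITION 3.3. A *bundle* of index $\gamma$ is a nonnegative integer vector $Z$ on the arcs with $w\cdot Z=\gamma\bar w$. It is *usable* if it has positive probability under some finitely supported distribution on bundles whose mean is $\hat B$ for a level vector $B$. Let $\mathcal L_\gamma$ be the group generated by the vectors $(1,Z)$ with $Z$ usable.

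A bundle records the roles in which two treatments meet. The criterion consists of two conditions.

(E) There is $\bigl(\binom v2,Y\bigr)\in\mathcal L_\gamma$ such that $Y+Y^T=\hat B$ for a level vector $B$.

(V) There is an integer vector $m$ with $(v-1,\hat m)\in\mathcal L_\gamma$ and $\sum_am(a)g(a)=b\bar g/v$.

Together they imply the divisibility condition

(D) $\gamma\bar w$ is an integer combination of the $w(a,a')$, and $b\bar g/v$ is an integer combination of the $g(a)$.

LEMMA 3.4. *There are $v_0$ and $\gamma_0$, depending only on $k,\lambda_0,\lambda_1$, with the following property. For $v\ge v_0$ and every $b$, a tight design exists if and only if* (E) *and* (V) *hold. For $\gamma\ge\gamma_0$, these two conditions are equivalent to* (D).

For generic parameters there are finitely many bundles of a given index. The usable ones are found by linear programming, after which (E) and (V) are integer linear systems whose dimensions do not depend on $v$. The next lemma makes this computation unnecessary in most cases. For $\pi^*=\pi_q$, put
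$$\rho=\gamma u(u-1),\qquad \ell=2q^2\gamma.$$

LEMMA 3.5. *There are an absolute constant $c_2$ and numbers $v_1(k)\ge k$ such that a $\pi_q$-balanced design exists whenever $v\ge v_1(k)$, $b_0\mid b$, and one of the following holds:*
$$u\in\{0,2,3\};\qquad u=1\text{ and }(\ell\text{ is even or }\ell\ge q);\qquad u\ge4\text{ and }\rho\ge c_2.\tag{3.1}$$
*Conversely, every $\pi_q$-balanced design satisfies* (3.1) *if $u\le3$, and has $\rho\ge1$ if $u\ge4$.*

3.3. *The main result.*

THEOREM 3.6. *Let $k\ge3$, $0<\lambda_0\le1/k$ and $0\le\lambda_1\le1$.*

(i) *For all sufficiently large $v$ and every $b$, a maximin universally optimal design exists if and only if* (E) *and* (V) *hold. For each remaining $v\ge4$ and all sufficiently large $b$, one exists if and only if $b_*\mid b$.*

(ii) *Let $\pi^*$ be an optimal order from Table 1, and let $b_0\mid b$. A maximin universally optimal design exists if $b\ge v^{c_1}$. One also exists if $v\ge v_1(k)$ and* (3.1) *holds.*

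(iii) *Let the parameters be generic. Apart from finitely many pairs $(v,b)$, the existence of a maximin universally optimal design requires $b_0\mid b$. When $\pi^*=\pi_q$, it also requires* (3.1) *if $u\le3$, and $\rho\ge1$ if $u\ge4$.*

REMARK 3.7. Suppose that the binary order $\pi_0$ is optimal and $k\ge4$. Table 1 gives $\beta\ge k(k-1)/6$, and $b_0=v(v-1)/\beta$ when $v\equiv1\pmod\beta$. For all large $v$ in this class there is therefore an optimal design with
$$b\le(c_2+6)\frac{v(v-1)}{k(k-1)},$$
whereas Theorem 3.6 of [11] needs $b\ge v(v-1)/2$. By part (iii), for generic parameters this is best possible up to an absolute constant.

REMARK 3.8. For $\pi^*=\pi_q$ with $u\in\{2,3\}$, Table 1 gives $b_0=\operatorname{lcm}\bigl(v,\binom v2\bigr)$. In these two cases the divisibility imposed by semibalanced arrays is necessary for generic parameters. Parts (i) and (ii) also cover the fixed-effects model of [6, 7], in which $\lambda_0=1/k$ and $\lambda_1=1$.

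**4. Robustness and examples.** For a $\pi^*$-balanced design, $C_d/b$ is determined by the profile of $\pi^*$ at every value of $(\lambda_0,\lambda_1)$. The efficiencies under misspecification computed in Section 4 of [11] therefore apply unchanged to the designs in Theorem 3.6(ii).

Consider $k=4$ and generic parameters with $\lambda_0/\lambda_1>9/20$, so that $\pi^*=\pi_0$, $\alpha=2$ and $\beta=4$. Write $\gamma=j/4$. The products of scores $-9,-3,-1,3$ occur on $2,4,2,4$ arcs, and a bundle consists of $3j$ arcs whose products sum to $-5j$. By Lemma 5.1 below, if usable bundles exist, then arcs with equal products are interchangeable in $\mathcal L_\gamma$.

* For $j=1$, no bundle contains the product $-9$. Hence no bundle is usable.
* For $j=2$, one arc from each opposite pair gives a usable bundle, and (E) holds. Condition (V) holds with $m(1)+m(-1)=m(3)+m(-3)=v-1$. Take $m$ constant if $v$ is odd. If $v$ is even, take $m(3)-m(-3)=1$ and $m(1)-m(-1)=-3$.
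* For $j=3$, the bundles with product counts $(1,5,0,3)$, $(2,3,0,4)$, $(1,3,3,2)$ and $(2,1,3,3)$ have the required mean. Their differences generate all integer relations, so (D) suffices by Lemma 5.1.

Larger $j$ are obtained by taking unions. Thus, for large $v$, an optimal design exists exactly when
$$v\mid2b,\qquad v(v-1)\mid4b,\qquad 4b\ne v(v-1).$$
For even $v$ this halves the number of blocks required in [11].

For a small example, take $v=5$ and develop the orders
$$(2,0,3,1),\qquad(2,3,1,0),\qquad(2,1,3,0)$$
modulo 5. The off-diagonal entries of $NN'$ and $HH'$ are $9$ and $-15$, so this design is tight. A semibalanced array gives $b=10$, and $b=5$ is the excluded case $j=1$. Tight designs therefore exist precisely for $b=10,15,20,\dots$, while semibalanced arrays give only the multiples of 10.

Finally, let $\pi^*$ be TF with $2\le t\le v-2$. A design with this profile is $\pi^*$-balanced exactly when the sets of more highly replicated treatments form a BIB design with block size $t$. Every such pair $(v,t)$ arises, by taking $k=2(v+t)$ and $\lambda_0/\lambda_1$ small. A list of all parameters of tight designs would thus decide, among other things, which projective planes exist.

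**5. Proofs.**

PROOF OF THEOREM 2.3. Constants in this proof depend only on $k,\lambda_0,\lambda_1$. Let $d$ be maximin universally optimal. Put $y_i=(r_i,e_i)$ and $\|y_i\|^2=\kappa_0r_i^2+\kappa_1e_i^2$.

Fix $i\ne i'$. The contributions of the blocks to $y_i-y_{i'}$ come from a finite set depending only on $k$. Among blocks with the same contribution, exchange $i$ and $i'$ in every second one. This makes $y_i-y_{i'}$ bounded, and it preserves $y_i+y_{i'}$, all other $y_l$ and every $f(\pi_j)$. Since $d$ has maximal trace, the parallelogram law shows that $\|y_i-y_{i'}\|^2$ was already bounded. It therefore belongs to a fixed finite set.

Let $\Gamma=\mathbb Z+\mathbb Z\lambda_0+\mathbb Z\lambda_2$. By (2.1),
$$(C_d)_{ii}+(C_d)_{i'i'}-2(C_d)_{ii'}\equiv-\|y_i-y_{i'}\|^2/b\pmod\Gamma.$$
As $C_d$ is c.s., any two of the numbers $\|y_i-y_{i'}\|^2$ differ by an element of $b\Gamma$. The group $\Gamma$ is free of finite rank, so a nonzero number lies in $b\Gamma$ for only finitely many $b$. For large $b$, all the distances are therefore equal. Four equidistant points in a plane must coincide. Hence $\kappa_0r$ is constant and $\kappa_1e=0$.

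If some block were not optimal, replacing it by an optimal order would decrease $\sum f(\pi_j)$ by at least a positive constant. It would increase $b^{-1}\sum\|y_i\|^2$ by only $O(1/b)$, since $\sum y_i$ is unchanged and at most $2k$ of the $y_i$ move, each by a bounded amount. Thus $d$ is tight once $b$ exceeds a constant.

It remains to bound $v$ in terms of $b$. If $X_j$ is the unit-treatment incidence matrix of block $j$ and $J$ is a matrix of ones, then
$$C_d=\sum_jX_j'(\mathbf I-J/k-\phi\phi')X_j+\kappa_0N(\mathbf I-J/b)N'+\kappa_1H(\mathbf I-J/b)H'.$$
A design containing $(1,2,\dots,2,1)$ therefore has positive trace. So all diagonal entries of $C_d$ are positive, every treatment occurs in $d$, and $v\le bk$. $\square$

PROOF OF LEMMA 3.1. The first assertion follows from Lemma 2.2. Let the parameters be generic and let $d$ be tight. Then $r$ is constant, $e=0$ and $\lambda_0NN'+\lambda_2HH'$ is c.s. By irrationality, $NN'$ and $HH'$ are both c.s., and every block has the same $\sum n_i^2$ and $\sum h_i^2$ as $\pi^*$. We show that these sums determine the profile.

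Let $\pi^*=\pi_q$, and suppose that $s$ treatments occur once in the block. Then $2k-u=\sum n_i^2\ge2k-s$, with equality only if all $n_i\le2$. Also $S_u=\sum h_i^2$ is at least the sum of the $s$ smallest squared scores, which exceeds $S_u$ if $s>u$. Thus $s=u$, these treatments occupy the central positions, and the other treatments present have $(n_i,h_i)=(2,0)$.

Let $k\ge2v$. If the replications of $\pi^*$ are as equal as possible, then $\sum n_i^2$ determines them. Otherwise $k$ is even and all $h_i$ vanish. Since $h_i\equiv n_i\pmod2$ for even $k$, all $n_i$ are even, and again $\sum n_i^2$ determines them. In the NTF case, the same congruence, $\sum h_i^2=u$ and $\sum h_i=0$ determine the rest of the profile. $\square$

PROOF OF LEMMA 3.2. The use of signed designs below goes back to Graver and Jurkat [5] and Wilson [15].

An invertible affine change of the $n_i$ does not affect balance. In the TF case we replace $n_i$ by the indicator of the larger replication, and in the NTF case by the indicator of odd replication. For $\pi_q$ and NTF, the $u$ treatments that now have $n_i=1$ are called *single*. All other treatments in these two cases have $n_i\in\{0,2\}$ and $h_i=0$.

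*Step 1: necessity.* Counting at one treatment and at one pair gives two necessary conditions.

(A) $(b/v)\sum_i(1,n_i,n_i^2,h_i,h_i^2)$ is an integer combination of the vectors being summed.

(B) $(\Lambda,\mu)=\gamma\sum_{i\ne i'}(n_in_{i'},h_ih_{i'})$ lies in the group $\mathcal P$ generated by the vectors being summed.

We claim that (A) is equivalent to $v\mid\alpha b$. This is clear for TF. For NTF, (A) says that $s=bu/v$ is an even integer. For $\pi_q$, it says that $bq/v$ and $s$ are integers and that $(s,0,bS_u/v)$ lies in the group generated by the vectors $(1,x,x^2)$, with $x$ a central score. That group is
$$\{z\in\mathbb Z^3:z_3\equiv z_2\ (\mathrm{mod}\ 2)\}\qquad\text{for odd }u\ge3,$$
$$\{z\in\mathbb Z^3:z_2\equiv z_1\ (\mathrm{mod}\ 2),\ z_3\equiv z_1\ (\mathrm{mod}\ 8)\}\qquad\text{for even }u\ge4.$$
Since $8\mid u^2-1$ in the first case and $4\mid u^2-4$ in the second, membership is equivalent in both to $6\mid s(u^2-1)$, that is, to $v\mid b\binom{u+1}3$. The same holds by inspection for $u\le2$.

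Next, (B) is equivalent to $\beta\gamma\in\mathbb Z$. For $\pi_q$ we have $(\Lambda,\mu)=\gamma(D,-S_u)$. The group $\mathcal P$ is $\mathbb Z(4,0)$ for $u=0$, $\mathbb Z(2,0)$ for $u=1$, $\mathbb Z^2$ for odd $u\ge3$, and the set of integer pairs of equal parity for even $u\ge2$. For TF and NTF, $(\Lambda,\mu)$ is $\gamma(t(t-1),0)$ and $\gamma u(u-1,-1)$, respectively. These give the entries of Table 1.

*Step 2: signed designs.* Assume (A) and (B), and start with $b$ copies of $\pi^*$. For $i=1,\dots,v-1$, add differences of two relabelings that differ by exchanging $i$ and $v$. By (A), we can give treatment $i$ the correct totals of $n,n^2,h,h^2$. The totals of treatment $v$ are then correct as well.

Let $\epsilon_{ii'}\in\mathcal P$ be $(\Lambda,\mu)$ minus the current total of $(nn',hh')$ at the pair $\{i,i'\}$. The totals at $i$ determine the sum over all pairs containing $i$, so $\sum_{i'\ne i}\epsilon_{ii'}=0$.

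Let $\mathcal W\subseteq\mathcal P$ be generated by the vectors
$$\bigl((n_a-n_{a'})(n_c-n_{c'}),\ (h_a-h_{a'})(h_c-h_{c'})\bigr),$$
where $a,a',c,c'$ index four different entries of the profile. Consider the alternating sum of four relabelings related by the disjoint transpositions $(i\,i')$ and $(l\,l')$. It adds such a vector at $\{i,l\}$ and $\{i',l'\}$, subtracts it at $\{i,l'\}$ and $\{i',l\}$, and changes no other total.

If all $\epsilon_{ii'}$ lie in $\mathcal W$, these moves remove them. First clear each $\{i,l\}$ with $3\le i<l$, using $i'=1$ and $l'=2$. Then clear each $\{2,l\}$ with $l\ge4$, using $i'=1$ and $l'=3$. The zero row sums force the remaining entries to vanish.

To check that $\epsilon_{ii'}\in\mathcal W$, we use the following observation.

(∗) If all but at most one of the $n_i$ equal $n_0$, then $(n_i-n_0)(n_{i'}-n_0)=0$ in every block. The treatment totals then determine the total of $nn'$, and the first coordinate of $\epsilon_{ii'}$ is zero.

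*Case 1: all $h_i$ vanish.* Either (∗) applies or $\mathcal W$ contains the generator of $\mathcal P$. This generator is $(1,0)$ for TF, $(4,0)$ for $u=0$ and $(2,0)$ for $u=1$.

*Case 2: $3\le u<v$.* Let $\eta=1$ for odd $u$ and $\eta=2$ for even $u$. The elements of $\mathcal P$ with first coordinate zero are the multiples of $(0,\eta)$. Take two singles whose $h$-values differ by $\eta$, a third single with $h=\pm1$, and a nonsingle. They give $(0,\eta)\in\mathcal W$. If $v=u+1$, apply (∗). If $v\ge u+2$, two singles and two nonsingles give an element of $\mathcal W$ with first coordinate $\pm1$, so $\mathcal W=\mathcal P$.

*Case 3: $u=v$.* Now (∗) applies and, with $\eta$ as above, $(0,\eta^2)\in\mathcal W$. This settles odd $u$. For even $u$, we have $(h_i-1)(h_{i'}-1)\equiv0\pmod4$, so the current total of $hh'$ is $-b$ modulo 4. Also $3(\mu+b)=b(2-v)$ for $\pi_0$, and $(v-1)(\mu+b)=b(v-2)$ for NTF. Both $b=s$ and $v$ are even, so $\mu\equiv-b\pmod4$, as required.

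*Case 4: $u=2$.* If all nonsingles have replication $n_0$, then $(n_i-n_0)(n_{i'}-n_0)=-h_ih_{i'}$ in every block. Thus $\epsilon_{ii'}$ is a multiple of $(1,-1)\in\mathcal W$. If both replications occur and $v\ge5$, then $(\pm1,-1)\in\mathcal W$, so $\mathcal W=\mathcal P$. If both occur and $v=4$, then $b_0=12$, and we use the 12 even relabelings of $\pi^*$ directly.

We have obtained a signed balanced design of size $b$. All profile entries are $O(v)$, so the sum of the absolute multiplicities used is at most $bv^{O(1)}$.

*Step 3: removing negative blocks.* Kuperberg, Lovett and Peled [9] proved that there is a set $T$ of at most $v^{O(1)}$ permutations of the treatments that maps each ordered pair of distinct treatments to each such pair equally often. Applying $T$ to $\pi^*$ gives a balanced design, so $b_0$ divides $|T|$. A relabeled copy of this design contains any prescribed relabeling of $\pi^*$.

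Reduce $b$ modulo $|T|$, apply Step 2 to the remainder, and cancel each negative block by adding one such copy. The result has $v^{O(1)}$ blocks, and its size is congruent to $b$ modulo $|T|$. If $b\ge v^{c_1}$, further copies bring the size to $b$. $\square$

For the next two proofs we need a way to recognize $\mathcal L_\gamma$. Let $\mathcal N$ be the group of integer vectors $Y$ with $w\cdot Y=0$. Call $\mathcal L_\gamma$ *full* if it consists of all integer vectors $(n,Y)$ with $w\cdot Y=n\gamma\bar w$.

LEMMA 5.1. (i) *Let $F$ and $F'$ be multisets of arcs of equal weight, each contained in some usable bundle. Then $(0,F-F')\in\mathcal L_\gamma$. If a usable bundle exists and such differences generate $\mathcal N$, then $\mathcal L_\gamma$ is full.*

(ii) *If $\mathcal L_\gamma$ is full, then* (D) *implies* (E) *and* (V).

PROOF. (i) By averaging two distributions, we may assume that bundles $Z\ge F$ and $Z'\ge F'$ both have positive probability. Move equal small masses from $Z$ to $Z-F+F'$ and from $Z'$ to $Z'-F'+F$. The mean is unchanged, so $Z-F+F'$ is usable. Both assertions follow.

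(ii) For (E), choose one template and let $Y$ consist of $b$ copies of one arc from each of its opposite pairs. For (V), take $m$ with $\sum m(a)g(a)=b\bar g/v$. By (2.3), $w\cdot\hat m=b\bar w/v=(v-1)\gamma\bar w$. $\square$

We will use two theorems of Wilson.

(W1) [13] Given $n$ and $k$, the following holds for all sufficiently large primes $p\equiv1\pmod n$. If a coset of the nonzero $n$th powers in $\mathbb F_p$ is prescribed for each pair $a<a'$ in $\{1,\dots,k\}$, there are $z_1,\dots,z_k\in\mathbb F_p$ with every $z_{a'}-z_a$ in its prescribed coset.

(W2) [14] Call a set $K$ of positive integers *closed* if $n\in K$ whenever the pairs of an $n$-set can be covered exactly once by subsets with sizes in $K$. In particular $1\in K$. If $K$ is closed and $K\ne\{1\}$, there is a period $P$ such that, for each $n\in K$, all sufficiently large integers congruent to $n$ modulo $P$ lie in $K$.

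PROOF OF LEMMA 3.4. *Necessity.* In a tight design, let $Z^{ii'}(a,a')$ count the blocks in which $i$ has role $a$ and $i'$ has role $a'$. These vectors are bundles. Their sum over ordered pairs is $\hat B$, where $B$ counts the blocks of each template, so they are usable. Now (E) holds with $Y=\sum_{i<i'}Z^{ii'}$. Condition (V) holds with $m(a)$ the number of blocks in which treatment 1 has role $a$, since $\hat m=\sum_{i'\ne1}Z^{1i'}$.

*Sufficiency.* In Steps 1–4 we fix an index $\gamma$ for which usable bundles exist. A *placement* is a template whose roles are filled by distinct points. A *$\gamma$-system* on $n$ points is a multiset of placements with total weight $\gamma\bar w$ at each ordered pair and $\gamma(n-1)\bar g$ at each point. Since $\bar w>0$, it has $\gamma n(n-1)$ placements. For $n=v\ge k$ it is a tight design. The set $K$ of those $n$ that admit a $\gamma$-system is closed.

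Finitely many usable bundles generate $\mathcal L_\gamma$. Averaging their distributions gives a single distribution whose support generates $\mathcal L_\gamma$. The condition on its mean is a rational linear system, so the probabilities can be taken rational. We obtain a list $Z_0,\dots,Z_{L-1}$ of usable bundles such that the $(1,Z_j)$ generate $\mathcal L_\gamma$ and
$$\sum_jZ_j=\hat A$$
for an integer level vector $A$. On templates where $A$ vanishes, so do all vectors occurring in (E) and (V). We discard those templates. Note also that the transpose of a usable bundle is usable.

*Step 1: $K\ne\{1\}$.* Take $2A$ copies of each template. Since $\sum(Z_j+Z_j^T)=2\hat A$, the pairs of roles in these copies can be oriented and labeled so that the arcs with label $j$ form $Z_j$.

Choose a large prime $p\equiv2L+1\pmod{4L}$. Let $D_0,\dots,D_{2L-1}$ be the cosets of the $2L$th powers, numbered by a primitive root. Then $-1\in D_L$. By (W1), each copy can be placed in $\mathbb F_p$ so that every arc with label $j$ has its difference in $D_j$.

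Apply all maps $z\mapsto cz+c'$ with $c\in D_0$ and $c'\in\mathbb F_p$. An ordered pair with difference in $D_j$, $j<L$, receives exactly $Z_j$. The point totals are equal by translation invariance, and hence are correct. So $p\in K$. Let $P$ be a period given by (W2).

*Step 2: a signed system.* Let $v\ge k+2$ satisfy (E) and (V). Put $m_i=m$ for $i<v$ and $m_v=B-(v-1)m$. By (E), $(v(v-1),\hat B)\in\mathcal L_\gamma$. Taking weights shows that the values of $B$ on the templates sum to $b$. Hence every $m_i$ satisfies (V).

Choose vectors $Y^{ii'}$, $i<i'$, with sum $Y$ and with $(1,Y^{ii'})\in\mathcal L_\gamma$. For example, let all but one equal $Z_0$. Set $Y^{i'i}=(Y^{ii'})^T$. The defects
$$\Delta_i=\hat m_i-\sum_{i'\ne i}Y^{ii'}$$
satisfy $(0,\Delta_i)\in\mathcal L_\gamma$ and $\sum\Delta_i=0$. For each $i<v$, choose $l\notin\{i,v\}$, add $\Delta_i$ to $Y^{il}$ and subtract it from $Y^{vl}$, changing the transposes accordingly. All defects now vanish.

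We realize these vectors by a signed family of placements. Begin with $B$ placements of each template. The difference of two placements that disagree in only one role transfers that role from one point to another. We may therefore arrange that point $i$ fills role $a$ exactly $m_i(a)$ times.

For a fixed arc $(a,a')$, the discrepancies between $Y^{ii'}(a,a')$ and the current counts form an integer matrix with zero diagonal and zero row and column sums. Such a matrix is a sum of alternating cycles in $K_{v,v}$ minus a perfect matching. These cycles are generated by quadrilaterals. Indeed, a cycle of length at least 8 has a chord, while a chordless hexagon involves only three points and is cut into quadrilaterals by a fourth.

A quadrilateral is realized by an alternating sum of four placements, with two choices for role $a$, two for role $a'$, and the other roles fixed. This affects only the arc $(a,a')$ and its reverse, and no role counts. Hence all discrepancies can be removed.

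*Step 3: a positive multiple.* Take all placements on the $v$ points, with multiplicities depending only on the template, so that each ordered pair receives $v!\hat A$. This vector is a sum of $v!L$ bundles, among which every $Z_j$ occurs. Add $s$ copies of this family to the signed family. By Dirichlet's theorem, $s$ can be an arbitrarily large multiple of $P$ for which $Q=1+sv!L$ is prime.

Each $Y^{ii'}$ is an integer combination of the $Z_j$ with coefficient sum 1. For large $s$ we therefore get a multiset $\mathcal D$ of placements in which the arcs at each pair $(i,i')$, $i<i'$, split into exactly $Q$ bundles. Label these bundles by the elements of $\mathbb F_Q$. Each point has total $Q\gamma(v-1)\bar g$.

*Step 4: separating the bundles.* We adapt the linear construction of [16]. Let $\mathbb F$ be the field of order $Q^n$, with trace map $\operatorname{Tr}$ onto $\mathbb F_Q$. For large $n$ there are distinct $t_1,\dots,t_v\in\mathbb F$ such that the elements $1/(t_i-t_{i'})$, $i<i'$, are linearly independent over $\mathbb F_Q$. This is because each of the finitely many nontrivial linear combinations has a pole, and so is a nonzero rational function of the $t_i$.

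For each placement in $\mathcal D$, choose $f_i\in\mathbb F$ for its points $i$ so that
$$\operatorname{Tr}\frac{f_i-f_{i'}}{t_i-t_{i'}}$$
is the label of its arc at $(i,i')$. Linear independence allows the $f_i$ to be chosen one at a time. Replace the placement by the placements on $\{1,\dots,v\}\times\mathbb F$ given by
$$i\mapsto(i,\ f_i+t_iy+z),\qquad \operatorname{Tr}y=0,\quad z\in\mathbb F.$$
For points $i\ne i'$ of the original placement, these cover the pair $(i,\xi),(i',\xi')$ once if $\operatorname{Tr}\bigl((\xi-\xi')/(t_i-t_{i'})\bigr)$ equals that label, and otherwise not at all.

Thus each pair of points in different fibers $\{i\}\times\mathbb F$ receives exactly one bundle, and each point has total $Q^n\gamma(v-1)\bar g$. Since $Q^n\equiv1\pmod P$, for large $n$ we can put a $\gamma$-system on every fiber. This gives $vQ^n\in K$.

As $vQ^n\equiv v\pmod P$, every residue class containing a solution $v\ge k+2$ of (E) and (V) meets $K$. By (W2), all sufficiently large solutions lie in $K$.

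*Step 5: uniformity in $\gamma$.* The rational $\gamma$ that satisfy the first part of (D) form a cyclic group, because $\bar w\ne0$ and the arc weights generate a finitely generated group. A bounded interval therefore contains only finitely many of them.

For such a $\gamma$, consider the vector whose entries all equal $\gamma$ divided by the number of templates. It is rational and has weight $\gamma\bar w$. So it differs from an integer vector of that weight by a rational combination of a fixed basis of $\mathcal N$. Round the coefficients at random, preserving their expectations. If $\gamma\ge\gamma_0$, the result is always a bundle containing the positive and negative parts of every basis vector. By Lemma 5.1, (D) is then equivalent to (E) and (V).

Finally, $\gamma=1$ satisfies (E) and (V) for all $v$, as is seen from the bundle consisting of all arcs of one template. Condition (D) is unchanged when an integer is subtracted from $\gamma$. Every admissible index at least $\gamma_0+1$ is therefore obtained from one in $[\gamma_0,\gamma_0+1)$ by adding systems of index 1. Steps 1–4 are needed for only finitely many indices, and this gives $v_0$. $\square$

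PROOF OF LEMMA 3.5. Call $nn'$ the *count* of an arc of $\pi_q$, and $hh'$ its *value*. There are $u(u-1)$ *light* arcs, of count 1. The other arcs have value 0. Of these, $2qu$ have count 2 and $q(q-1)$ have count 4. In a balanced design every pair receives total count $\Lambda=\gamma D$ and total value $\mu=-\gamma S_u$.

If $u\ge2$, then $\mu\ne0$, so every pair needs a light arc. The average number of light arcs is $\rho$, so $\rho\ge1$. If $u=1$, then $\Lambda=2\ell$. For odd $\ell$ every pair needs an arc of count 2, and the average number of these is $\ell/q$. This proves the converse assertions.

For existence, fix for each $q$ one generic parameter pair at which $\pi_q$ is optimal for $v\ge k$. By the proof of Lemma 3.1, $\pi_q$ gives the only template. The bundles are the multisets of arcs with totals $(\Lambda,\mu)$, and $b_0\mid b$ implies (D). By Lemmas 3.1, 3.4 and 5.1, it is enough to prove (E) and (V), or to prove that $\mathcal L_\gamma$ is full.

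In the random bundles below we specify only counts and values. Arcs with a given count and value are chosen independently and uniformly. Each arc must have expected multiplicity $\gamma$.

*The cases $u\le3$.* If $u=0$, or if $u=q=1$, all arcs have the same weight and fullness follows from Lemma 5.1.

If $u\in\{2,3\}$, then $2\gamma$ is an integer and $v\mid b$. Let $T$ contain one arc from each opposite pair. Every sum of $2\gamma$ terms, each equal to $T$ or $T^T$, is a usable bundle. This gives (E) with $Y=bT$, and (V) with $m$ constant and equal to $b/v$.

Let $u=1$ and $q\ge2$. If $\ell$ is even or $\ell>q$, let the number of arcs of count 2 be either $\ell$ or $\ell\bmod2$, with mean $\ell/q$. Both outcomes have positive probability. The relation between two arcs of count 2 and one arc of count 4 is therefore available in Lemma 5.1, and $\mathcal L_\gamma$ is full.

It remains to treat $u=1$ with $\ell=q$ odd. Then $\gamma=1/(2q)$, and all bundles with one arc of count 2 and $(q-1)/2$ arcs of count 4 are usable. Thus $(n,Y)\in\mathcal L_\gamma$ whenever $Y$ has coefficient sums $n$ and $n(q-1)/2$ on the two kinds of arcs. Since $v\mid b$, the choices $Y=bT$ and $m\equiv b/v$ again give (E) and (V).

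*The case $u\ge4$.* We need random multisets with a constant sum and a prescribed mean. This is a form of the complete mixability problem of Wang and Wang [12].

Rescale the central scores to $\mathcal X=\{-M,-M+1,\dots,M\}$, where $M=(u-1)/2$, and rescale the values accordingly. The light arcs have the values $xy$ with $x\ne y$ in $\mathcal X$, and $\mu=-\gamma\sum_{x\in\mathcal X}x^2$. By (B), $\mu$ is an integer for odd $u$. For even $u$, $4\mu$ is an integer congruent to $\Lambda$ modulo 2.

*Step 1: short relations generate $\mathcal N$.* Consider the differences $F-F'\in\mathcal N$ in which each side is a single arc or consists of at most four light arcs. Work modulo these differences, and write $[z]$ for a light arc of value $z$. Put $z_0=2$ for odd $u$ and $z_0=3/4$ for even $u$.

The arcs of counts 2 and 4 are multiples of $[z_0]+[-z_0]$. For $z>0$ we have $[z]=[z_0]+[-z_0]-[-z]$. Also $[z_0]$ equals $2[0]-[-2]$ or $2[-3/4]-[-9/4]$. The remaining values are $-xy$ with $x,y\ge0$, and they are reduced by
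$$[-xy]=2[-x(y-1)]-[-x(y-2)]\quad(y\ge2),\qquad[-9/4]=4[-3/4]-3[-1/4].$$
The quotient is thus generated by $[0]$ and $[-1]$, or by $[-1/4]$ and $[-3/4]$. In each case the two (count, value) vectors are linearly independent. Hence the short relations generate $\mathcal N$.

*Step 2: reduction to light arcs.* Choose the numbers of arcs of counts 2 and 4 by rounding $2qu\gamma$ and $q(q-1)\gamma$ at random, preserving expectations. The number $\nu$ of light arcs still required satisfies
$$E\nu=\rho,\qquad|\nu-\rho|<6,\qquad\nu\equiv\Lambda\pmod2.$$
By Step 1 and Lemma 5.1, it suffices to construct a random multiset of $\nu$ light values with three properties.

* Its sum is always $\mu$.
* Its expected counting measure is $\gamma\sum_{x\ne y}\delta_{xy}$, where $\delta_z$ is a unit mass at $z$.
* It contains any prescribed multiset of four light values with positive probability.

*Step 3: large $u$.* Let $u\ge u_1$, a sufficiently large absolute constant. All implied constants in this step are absolute. Put
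$$\omega=\sum_{|x|\ne|y|}\delta_{xy},\qquad\psi_x=\sum_{-x\le y<x}\delta_{xy}\quad(x>0).$$
The measure $\omega$ is symmetric about zero, and
$$\gamma\sum_{x\ne y}\delta_{xy}=\frac\gamma2\,\omega+2\gamma\sum_{x>0}\psi_x.\tag{5.1}$$

We first supply the second term. An *$x$-pair* is $\{xy,\,x(-1-y)\}$ with $y$ uniform on $\{-x,\dots,x-1\}$. It has sum $-x$ and expected measure $\psi_x/x$. Let $\mathcal T_s$ be the set of ordered triples of positive scores with sum $s$. A *sextet of kind $s$* consists of an $x_1$-pair, an $x_2$-pair and an $x_3$-pair, with $(x_1,x_2,x_3)$ uniform on $\mathcal T_s$. Its sum is $-s$.

For odd $u$ use the single kind $s=u$. Exactly $x$ triples in $\mathcal T_u$ begin with $x$. For even $u$ use the two kinds $s=u\mp\frac12$, in which exactly $x\pm\frac12$ triples begin with $x$. We take independent sextets, with an expected number $\theta_s=2\gamma|\mathcal T_s|/3$ for odd $u$, and $\theta_s=\gamma|\mathcal T_s|/3$ of each kind for even $u$. The expected number of $x$-pairs is then $2\gamma x$, as (5.1) requires, and $\sum_ss\theta_s=-\mu$.

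The numbers $\theta_s$ must be rounded. To correct the resulting error we use three kinds of small multisets.

* For $X\in\mathcal X$, the pair $\{Xy,X(1-y)\}$, with sum $X$.
* For odd $u$, the triple $\{xy_1,xy_2,xy_3\}$ with $y_1+y_2+y_3=0$, which has sum 0.
* For even $u$, the quintuple $\{xy_1,xy_2,xy_3,x'y_4,x'y_5\}$ with $y_1+y_2+y_3=\frac12$, $y_4+y_5=-1$ and $x=2x'+\frac12$, which has sum $\frac14$.

In each case choose the parameters uniformly, subject to the two factors of every product being scores of different absolute values. The numbers of choices are of exact orders $u$, $u^3$ and $u^4$. A given pair of factors occurs in $O(1)$, $O(u)$ and $O(u^2)$ of them, respectively. With $X$ uniform on $\mathcal X$, each of these *correctors* therefore has expected measure at most $O(u^{-2})\omega$. For the pair and the triple, this measure is symmetric.

For each kind $s$, let $\{\theta_s\}$ be the fractional part of $\theta_s$. Take $\xi$ uniform on $[-u/2,u/2)$, and define $I\in\{0,1\}$ by
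$$\xi'=\xi+u(\{\theta_s\}-I)\in[-u/2,u/2).$$
Then $EI=\{\theta_s\}$, and $\xi'$ is also uniform. Use $\lfloor\theta_s\rfloor+I$ sextets. Their sum is $-s\theta_s+(s/u)(\xi'-\xi)$. Let $X$ and $X'$ be the scores nearest to $\xi$ and $\xi'$. Both are uniform on $\mathcal X$. Add corrector pairs with sums $X$ and $-X'$.

For odd $u$, the number $u\theta_u=-\mu$ is an integer. Hence $X'-X=\xi'-\xi$, and the total is now exactly $\mu$. Add one corrector triple if $\Lambda$ is odd.

For even $u$, the total is $\mu-\varepsilon$, where $4\varepsilon$ is an integer, $\varepsilon=O(1)$ and $E\varepsilon=0$. Add $4|\varepsilon|$ quintuples, negated if $\varepsilon<0$. Their expected measure is symmetric because $E\varepsilon=0$. Every value is an odd multiple of $\frac14$, so the number of values used is congruent to $4\mu$, and hence to $\nu$, modulo 2.

In both cases we now have a multiset with sum $\mu$ whose size has the parity of $\nu$. Its size is at most $\gamma u^2/2+O(1)\le2\rho/3+O(1)$, which is less than $\nu$ for large $\rho$. The correctors have a symmetric expected measure $\chi\le O(u^{-2})\omega$. Since $\gamma\ge\rho/u^2$, the symmetric measure $\frac\gamma2\omega-\chi$ is positive for large $\rho$.

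Fill the multiset up to size $\nu$ with independent pairs $\{z,-z\}$, drawing $z$ from the normalization of $\frac\gamma2\omega-\chi$. Since $E\nu=\rho$, the expected number of values added is the total mass of that measure. The expected counting measure is therefore exactly (5.1).

Every light value lies in the support of some $\psi_x$, and so can occur in a sextet of kind $u$ or $u-\frac12$. For that kind $\theta_s\ge\rho/24$, so there are at least four independent sextets when $\rho$ is large. This gives the third property.

*Step 4: $4\le u<u_1$.* Given $\nu$, put mass $\gamma$ on every light arc. Add $(\nu-\rho)/2$ on one arc of value $z_0$ and on one of value $-z_0$. This rational vector has totals $(\nu,\mu)$. By the conditions on $\mu$ and the parity of $\nu$, some integer combination of the two generators in Step 1 has the same totals.

Round at random along a fixed basis of the integer relations among light arcs, as in Step 5 of the preceding proof. The error is bounded in terms of $u_1$ alone. For $\rho$ above an absolute constant, every light arc then occurs at least four times. Averaging over $\nu$ gives mean $\gamma$ on each light arc. This completes the proof. $\square$

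PROOF OF THEOREM 3.6. The first assertion of (i) follows from Theorem 2.3 and Lemma 3.4. In the second, necessity follows from Theorem 2.3 and Lemma 2.2.

For sufficiency, note that $b_*$ divides $v!$. Choose one signed solution of (T1) and (T2) for each residue class modulo $v!$ that is divisible by $b_*$. Cancel each negative block by adding all its $v!$ relabelings. Adding further complete sets of relabelings gives tight designs for all sufficiently large multiples of $b_*$.

Part (ii) follows from Lemmas 3.1, 3.2 and 3.5. Part (iii) follows from the same lemmas and Theorem 2.3. $\square$

## REFERENCES

[1] BOWDITCH, F. C. and DUKES, P. J. (2020). Local balance in graph decompositions. arXiv:2002.08895.

[2] CHAI, F.-S. and MAJUMDAR, D. (1993). On the Yeh–Bradley conjecture on linear trend-free block designs. *Ann. Statist.* **21** 2087–2097.

[3] DRAGANOVA, A., MUTOH, Y. and WILSON, R. M. (2008). More on decompositions of edge-colored complete graphs. *Discrete Math.* **308** 2926–2943.

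[4] DUKES, P. and MALLOCH, A. (2011). An existence theory for loopy graph decompositions. *J. Combin. Des.* **19** 280–289.

[5] GRAVER, J. E. and JURKAT, W. B. (1973). The module structure of integral designs. *J. Combin. Theory Ser. A* **15** 75–90.

[6] JACROUX, M., MAJUMDAR, D. and SHAH, K. R. (1995). Efficient block designs in the presence of trends. *Statist. Sinica* **5** 605–615.

[7] JACROUX, M., MAJUMDAR, D. and SHAH, K. R. (1997). On the determination and construction of optimal block designs in the presence of linear trends. *J. Amer. Statist. Assoc.* **92** 375–382.

[8] KIEFER, J. (1975). Construction and optimality of generalized Youden designs. In *A Survey of Statistical Design and Linear Models* (J. N. Srivastava, ed.) 333–353. North-Holland, Amsterdam.

[9] KUPERBERG, G., LOVETT, S. and PELED, R. (2017). Probabilistic existence of regular combinatorial structures. *Geom. Funct. Anal.* **27** 919–972.

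[10] LAMKEN, E. R. and WILSON, R. M. (2000). Decompositions of edge-colored complete graphs. *J. Combin. Theory Ser. A* **89** 149–200.

[11] MAJUMDAR, D. and STUFKEN, J. (2008). Optimal designs for mixed models in experiments based on ordered units. *Ann. Statist.* **36** 1090–1107. arXiv:0806.2901.

[12] WANG, B. and WANG, R. (2011). The complete mixability and convex minimization problems with monotone marginal densities. *J. Multivariate Anal.* **102** 1344–1360.

[13] WILSON, R. M. (1972). Cyclotomy and difference families in elementary abelian groups. *J. Number Theory* **4** 17–47.

[14] WILSON, R. M. (1972). An existence theory for pairwise balanced designs. II. *J. Combin. Theory Ser. A* **13** 246–273.

[15] WILSON, R. M. (1973). The necessary conditions for $t$-designs are sufficient for something. *Utilitas Math.* **4** 207–215.

[16] WILSON, R. M. (1975). An existence theory for pairwise balanced designs. III. *J. Combin. Theory Ser. A* **18** 71–79.
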